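\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\E{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\newcommand\PS{\mathcal{P}_S}

\begin{document}

\title{Infinite sumsets in the primes of $\Z[1/S]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an infinite set of primes of relative density zero, however sparse. We show that there is an infinite set $B$ of primes of $\Z[1/S]$ such that $b+b'+1$ is prime in $\Z[1/S]$ for all distinct $b,b'\in B$, and that the prime tuples conjecture holds in this ring for all admissible pairs and almost all admissible $k$-tuples. We deduce that the ordinary primes contain infinitely many homothetic copies of a single infinite set.
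\end{abstract}

\maketitle

\section{Introduction}

Kra, Moreira, Richter and Robertson \cite{kmrr}, answering a question of Erd\H{o}s, proved that every set of natural numbers of positive upper density contains a translate of $\{b+b' : b,b'\in B,\ b\neq b'\}$ for some infinite set $B$. Tao and Ziegler \cite{tz} took up the same question for the primes. Assuming the Dickson--Hardy--Littlewood prime tuples conjecture, they constructed an infinite set $B$ of primes with $b+b'+1$ prime for all distinct $b,b'\in B$. Granville \cite{granville} had earlier obtained a sumset of two infinite sets from the same conjecture. Unconditionally, Tao and Ziegler found increasing sequences with $a_i+b_j$ prime for $i<j$. The existence of a full infinite sumset in the primes is Conjecture 4.1 of the survey \cite{survey}; see \cite{lisu} for recent work on the problems in that survey.

We do not settle these questions over $\Z$. We show that the prime tuples conjecture is no longer needed once an infinite set of primes, which may be arbitrarily sparse, has been inverted.

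Throughout, $S$ is a finite or infinite set of primes of density zero relative to all primes. An \emph{$S$-number} is a natural number whose prime factors lie in $S$. We put
$$ \PS \coloneqq \{p/u : p\notin S \text{ is prime},\ u \text{ is an $S$-number}\}. $$
These are prime elements of $\Z[1/S]$, and every prime element is associate to one of them.

\begin{definition}[Admissible and prime-producing sets]
A finite set $H\subset\Z[1/S]$ is \emph{admissible} if it omits a residue class modulo $p$ for every prime $p\notin S$. It is \emph{prime-producing} if there are $x\in\Z[1/S]$ with $x+H\subset\PS$ for which the numerators of the $x+h$ are all arbitrarily large.
\end{definition}

\begin{theorem}[Infinite restricted sumsets]\label{main1}
If $S$ is infinite, then there is an infinite set $B\subset\PS$ such that $b+b'+1\in\PS$ for all distinct $b,b'\in B$.
\end{theorem}

This is an unconditional version of \cite[Theorem 1.3]{tz} for $\Z[1/S]$. Splitting $B$ in two shows that $\PS$ contains the sum of two infinite sets.

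\begin{remark}
The theorem concerns fractions with prime numerators. If the denominators were unrestricted, each step of the construction would be a problem about linear forms in two free variables, of the kind solved in \cite{gt-linear,gtz}. Here the denominators give very little freedom: for any function $\omega(N)\to\infty$, one can choose $S$ so that there are fewer than $(\log N)^{\omega(N)}$ $S$-numbers up to $N$, for all large $N$.
\end{remark}

Theorem \ref{main1} rests on a substitute for the prime tuples conjecture. For tuples of bounded length, only boundedly many primes need to be inverted, and it does not matter which.

\begin{theorem}[Almost all tuples are prime-producing]\label{main2}
For each $k\geq2$ there are $r_k\in\N$ and $\delta_k>0$ such that the following hold.
\begin{itemize}
\item[(i)] If $|S|\geq r_2$, then every admissible pair in $\Z[1/S]$ is prime-producing.
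\item[(ii)] If $|S|\geq r_k$, then all but $O_k(X^{k-\delta_k})$ of the admissible $k$-element subsets of $\{1,\dots,X\}$ are prime-producing.
\end{itemize}
\end{theorem}

Part (i) is de Polignac's conjecture, and in particular the twin prime conjecture, for $\Z[1/S]$. Thus for any $r_2$ primes and any even $h>0$, there are infinitely many pairs of ordinary primes differing by $h$ times a product of powers of the given primes. Over $\Z$, Maynard \cite{maynard} showed that a positive proportion of admissible $k$-tuples are prime-producing. For twin primes in polynomial rings over suitable finite fields, see \cite{ss}.

Combining our argument with that of \cite{tz} gives a full infinite pattern in the ordinary primes. The restriction $i<j$ is removed at the price of a multiplier.

\begin{theorem}[Homothetic copies of an infinite set]\label{main3}
If $S$ is infinite, then there are distinct natural numbers $a_1,a_2,\dots$, $S$-numbers $u_1<u_2<\cdots$ and natural numbers $n_1,n_2,\dots$ such that $u_ja_i+n_j$ is prime for all $i,j\geq1$.
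\end{theorem}

Our method is to count prime values of $n+uh_1,\dots,n+uh_k$ with $n$ of size about $N$, on average over only $(\log N)^{O(1)}$ $S$-numbers $u$. These counts satisfy a Bessel inequality in the last shift (Proposition \ref{bessel}), from which Theorems \ref{main1} and \ref{main2} follow in Section \ref{deduce}. The inequality has two main ingredients. One is a generalized von Neumann theorem that needs no additive structure in the set of steps $u$ (Lemma \ref{vn}). The other is a bound for the set on which an exponential sum over $S$-numbers is large (Lemma \ref{large}). This set is so small that Vinogradov's estimate suffices for a binary problem. Theorem \ref{main3} is proved in Section \ref{ordinary}.

Several ideas come from earlier work. Selecting one element from each of a sequence of growing finite sets follows \cite{tz}. The sieve majorant is that of Green and Tao \cite{gt-linear}, based on work of Goldston and Y{\i}ld{\i}r{\i}m. It was used with polylogarithmically many steps, lying in an interval, in \cite{narrow,shao}. Our handling of dual functions is modelled on the densification of Conlon, Fox and Zhao \cite{cfz}. Playing the large values of a sparse exponential sum against Vinogradov's estimate is Linnik's approach to primes and powers of two; see \cite{gallagher2,hbp}. Using powers of one prime to fill residue classes modulo powers of another is familiar from Host's proof of Rudolph's theorem \cite{host}. Prime pairs with differences in a sparse difference set, such as $\{2^a-2^b\}$, were found by sieve methods in \cite{gpy}.

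\subsection{Notation}

We use $O(\cdot)$ and $\ll$ in the usual way. The notation $o(1)$ refers to $N\to\infty$ with the sets $S$ and $H$ fixed. We write $L=\log N$ and $e(\alpha)=e^{2\pi i\alpha}$, and $\phi$ is Euler's function. We put $\theta(n)=\log n$ if $n$ is prime and $\theta(n)=0$ otherwise. For finitely supported $f,g\colon\Z\to\R$ we write
$$ \int_m f(m)\coloneqq\frac1N\sum_{m\in\Z}f(m),\qquad \langle f,g\rangle\coloneqq\int_m f(m)g(m),\qquad \|f\|\coloneqq\langle f,f\rangle^{1/2}, $$
and $\hat f(\alpha)\coloneqq\sum_m f(m)e(m\alpha)$. The indicator function of $(N,2N]$ is $\one$.

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{deduce}

A \emph{local condition} for $H$ consists of a finite set $T$ of primes and, for each $p\in T\setminus S$, a class $\xi_p$ modulo $p$ with $\xi_p+h\not\equiv0\pmod p$ for all $h\in H$. We say that $x\in\Z[1/S]$ \emph{obeys} it if $x\equiv\xi_p\pmod p$ for $p\in T\setminus S$, and every $p\in T\cap S$ divides the denominator of $x$. The next three sections prove the following.

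\begin{proposition}[Bessel inequality for prime tuples]\label{bessel}
There are absolute constants $C_1,C_2,\ldots\geq1$ and a function $r_0\colon\N\to\N$ with the following property. Let $H$ be admissible, with $|H|=J$ and $|S|\geq r_0(J)$, and fix a local condition for $H$. Then there are numbers $c(I)\geq0$, indexed by the nonempty $I\subset H$, such that
\begin{itemize}
\item[(i)] $c(I)=1$ if $|I|=1$, and $c(I)\geq1/2$ if $|I|=2$;
\item[(ii)] $\sum_{h\in H\setminus I}\big(c(I\cup\{h\})-c(I)\big)^2\leq C_{|I|}$ for every $I$;
\item[(iii)] if $c(I)>0$, then $I$ is prime-producing, and the translates $x$ may be taken to be positive and to obey the local condition.
\end{itemize}
\end{proposition}

What matters is that the bound in (ii) does not depend on $H$. Put $J_1\coloneqq1$ and $J_{i+1}\coloneqq\lceil4^{i+1}C_i\rceil$.

\begin{corollary}[Prime-producing transversals]\label{trans}
Let $G_1,\dots,G_k$ be disjoint sets with $|G_i|=J_i$ whose union is admissible, and fix a local condition for the union. If $|S|\geq r_0(J_1+\dots+J_k)$, then there are $h_i\in G_i$ such that $\{h_1,\dots,h_k\}$ is prime-producing, with positive translates obeying the local condition.
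\end{corollary}

\begin{proof}
By (ii), we can choose $h_{i+1}\in G_{i+1}$ so that adjoining it to $\{h_1,\dots,h_i\}$ changes $c$ by at most $2^{-i-1}$. By (i) the final value is at least $1/2$. Now apply (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (i) is immediate from Proposition \ref{bessel}. For (ii), let $J=J_1+\dots+J_k$. Consider the $k$-tuples of distinct elements of $\{1,\dots,X\}$ that are admissible, are not prime-producing, and lie in a given class modulo $\prod_{p\leq J}p$. Suppose that they contain a box $G_1\times\dots\times G_k$ with $|G_i|=J_i$. The $G_i$ are then disjoint. Their union is admissible, since it has $J$ elements and occupies the same classes modulo each $p\leq J$ as any one tuple. This contradicts Corollary \ref{trans}. By a theorem of Erd\H{o}s \cite{erdos-box}, a subset of $\{1,\dots,X\}^k$ containing no box with all sides of size $J$ has $O_{k,J}(X^{k-1/J^{k-1}})$ elements. Summing over the classes proves (ii).
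\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $K_i=1+J_1+\dots+J_i$ and $G_1=\{0\}$. We construct disjoint sets $B_2,B_3,\ldots\subset\PS$ with $|B_i|=J_i$, and put $G_i=B_i+1$. We also construct classes $\xi_p$ for $p\notin S$ such that
\begin{equation}\label{xi}
2\xi_p+1\not\equiv0,\qquad \xi_p+h\not\equiv0\pmod p\qquad(h\in G_1\cup G_2\cup\cdots).
\end{equation}
After stage $i$, the classes with $p\leq K_i$ will have been chosen. At stage $1$ we take $\xi_2=1$ if $2\notin S$.

At stage $i\geq2$, condition \eqref{xi} for $G_1,\dots,G_{i-1}$ excludes at most $K_{i-1}$ classes modulo any prime. So we can choose $\xi_p$ for $K_{i-1}<p\leq K_i$, and $G_1\cup\dots\cup G_{i-1}$ is admissible. Corollary \ref{trans} gives elements $\beta_{i,j}\in B_j$ for $2\leq j<i$, and infinitely many $x$ such that
$$ x\in\PS,\qquad x+\beta_{i,j}+1\in\PS\quad(2\leq j<i), $$
and $x\equiv\xi_p\pmod p$ for all $p\leq K_i$ outside $S$. Let $B_i$ consist of $J_i$ such $x$ not used before. For $h\in G_i$ and these $p$ we have $\xi_p+h\equiv2\xi_p+1$, so \eqref{xi} persists.

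Since each $B_j$ is finite, a diagonal argument gives $2\leq i_1<i_2<\cdots$ and $b_j\in B_{i_j}$ with $\beta_{i_l,i_j}=b_j$ whenever $l>j$. As $b_l\in B_{i_l}$, we have $b_l+b_j+1\in\PS$ for $l>j$. Take $B=\{b_1,b_2,\dots\}$.
\end{proof}

\section{An application of the Cauchy--Schwarz inequality}\label{cs}

Here we deduce Proposition \ref{bessel} from the following statement, which is proved in Sections \ref{sieve} and \ref{circle}.

\begin{proposition}[A random unit]\label{unit}
Let $\ell_0\in\N$ and $0<\lambda<1$. There are $\kappa>0$ and $r\in\N$, depending only on $\ell_0$ and $\lambda$, with the following property. Let $s_0,\dots,s_r$ be distinct primes with product $s$, let $T$ be a finite set of primes containing them, and let $H\subset s\Z$ be finite. Then, along some sequence $N\to\infty$, there exist
\begin{itemize}
\item a squarefree $W$, divisible by the primes in $T$ and growing as slowly as we please;
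\item a random product $u$ of powers of the $s_i$, with $u\equiv1\pmod{W/s}$ and $u\leq N^{1-\kappa/2+o(1)}$,
\end{itemize}
for which \textup{(a)} and \textup{(b)} below hold. Put $y=(u-1)/W$, so that $hy\in\Z$ for $h\in H$. Given any $0\leq b<W$ with $(b+h,W)=1$ for all $h\in H$, define, for $h\in H$ and $d\in H-H$,
$$ f_h(m)=\frac{\phi(W)}W\theta(Wm+b+h)\one(m),\qquad g_h=f_h-\one,\qquad A_df(m)=\E f(m+dy). $$
Call a translation by at most $N^{1-\kappa/3}$ \emph{short}.
\begin{itemize}
\item[(a)] For each $\ell\leq\ell_0$ there are functions $\nu_h\leq N^{o(1)}$ supported on $(N,2N]$, with $f_h+\one\leq K\nu_h$ for a constant $K\geq1$ depending only on $\ell$, such that
$$ \int_m\E\prod_{i=1}^j\varphi_i(m+v_i\cdot\mathbf y)=1+o(1). $$
Here $1\leq j\leq\ell$, the vector $\mathbf y$ consists of a fixed number $n$ of independent copies of $y$, the $v_i\in H^n$ are distinct, and each $\varphi_i$ is a short translate of $\one$ or of some $\nu_h$. The estimate is uniform in the translates.
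\item[(b)] For all $h\in H$ and nonzero $d\in H-H$,
$$ \|A_d^*A_dg_h\|^2\leq\lambda^2\|A_dg_h\|^2+\lambda^4+o(1). $$
\end{itemize}
\end{proposition}

Note that $A_d^*=A_{-d}$. We call a short translate of any $\nu_h$ a \emph{majorant}. All our functions are bounded by $N^{o(1)}$ and all our shifts are short. We may therefore insert or remove additional factors of $\one$ in the averages below at a cost of $o(1)$.

\begin{lemma}[Generalized von Neumann theorem]\label{vn}
Let $v_0,\dots,v_j\in H^n$ be distinct. Suppose that each of $v_1,\dots,v_j$ has a coordinate whose value does not occur among the coordinates of $v_0$. Let $\varphi_0=\nu_h-\one$ for some $h$, and let each of $\varphi_1,\dots,\varphi_j$ be bounded in absolute value by a fixed multiple of a majorant. If $\ell$ is large enough in terms of $j$ and $n$, then uniformly in these functions,
$$ \int_m\E\prod_{i=0}^j\varphi_i(m+v_i\cdot\mathbf y)=o(1). $$
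\end{lemma}

\begin{proof}
We consider averages $\Lambda$ of this shape, with distinct vectors, whose factors are of three kinds. They are majorants, \emph{balanced} factors $\nu_h-\one$, or \emph{free} factors, which are only known to be bounded by a fixed multiple of a majorant.

Fix a variable $y_t$ and a value $d$ that is the $t$th coordinate of some vector, but of no balanced one. After the substitution $m\mapsto m-dy_t$, the factors whose $t$th coordinate is $d$ do not depend on $y_t$. Let $U$ be the product of their majorants, and $U'$ the product of the other factors. Since $\int_m\E U=1+o(1)$ by (a), Cauchy--Schwarz gives
$$ \Lambda^2\ll\int_m\E\big[U\cdot(\E_{y_t}U')^2\big]. $$
Expand the square using a second copy $y_t'$, and substitute $m\mapsto m+dy_t+dy_t'$. We obtain an average of the same shape with one more variable. Writing the $t$th coordinate last, it is described as follows.
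\begin{itemize}
\item A factor with vector $(v,d)$ becomes a majorant with vector $(v,d,d)$.
\item A factor with vector $(v,a)$, $a\neq d$, becomes two copies of itself, with vectors $(v,a,d)$ and $(v,d,a)$.
\end{itemize}
The new vectors are again distinct.

Suppose that $D$ is a set of values such that every free vector, and no balanced vector, has a coordinate in $D$. Initially there is such a set with $|D|\leq j$. Pick $d\in D$. Perform the step above, where applicable, once for each of the variables now present. This is legitimate because a balanced vector acquires the value $d$ only in coordinates already treated. Afterwards, every copy of a free factor that had a coordinate $d$ has become a majorant. The remaining free vectors still have a coordinate in $D\setminus\{d\}$, and the balanced ones do not.

After $|D|$ such rounds no free factor remains, at least one balanced factor does, and the number of factors is bounded in terms of $j$ and $n$. Expand the balanced factors and apply (a). The main terms cancel, leaving $o(1)$.
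\end{proof}

Let $I\subset H$ have $k\geq1$ elements and let $h\in H\setminus I$. From now on $\ell$ is chosen large in terms of $k$ alone, so that $K$ depends only on $k$. For any majorants $\tilde\nu_i$, expanding the square and using (a) gives
\begin{equation}\label{flat}
\int_m\Big(\E\prod_{i\in I}\tilde\nu_i(m+(i-h)y)-\one(m)\Big)^2=o(1).
\end{equation}

\begin{lemma}[Testing against dual functions]\label{dual}
Let $\varphi$ and $\varphi_i$ \textup{(}$i\in I$\textup{)} be bounded in absolute value by $K$ times functions of the form $\nu_{h'}$. Put $F(m)=\E\prod_{i\in I}\varphi_i(m+(i-h)y)$. For any fixed polynomial $Q$ in the operators $A_d$,
$$ |\langle\varphi,QF\rangle|\leq K\|QF\|+o(1). $$
\end{lemma}

\begin{proof}
Say $|\varphi|\leq K\nu$. By Cauchy--Schwarz, $\langle\varphi,QF\rangle^2\leq(K^2+o(1))\langle\nu,(QF)^2\rangle$, and $\|QF\|=O(1)$ by \eqref{flat}. The operator $Q$ is a linear combination of short translations with bounded total weight. So it suffices to show that
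$$ \int_m(\nu-\one)(m)F(m+z)F(m+z')=o(1) $$
uniformly for short $z,z'$. This is Lemma \ref{vn} with $v_0=(h,h)$ and the other vectors $(i,h)$, $(h,i)$ for $i\in I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bessel}]
Take $\ell_0$ large enough to serve every $k\leq J$. Let $\lambda$ be $J^{-7}$ times a small absolute constant. Put $r_0(J)=r+1$, with $r$ from Proposition \ref{unit}, and choose $s_0,\dots,s_r\in S$.

By admissibility, we may enlarge the local condition so that $T$ contains the $s_i$ and all primes up to $J$. Choose an $S$-number $u_*$ such that $u_*$ and the elements of $u_*H$ are integers divisible by every prime in $T\cap S$. We apply Proposition \ref{unit} to $u_*H$, which we rename $H$. Take $b\equiv u_*\xi_p\pmod p$ for $p\in T\setminus S$, and $b\equiv1\pmod p$ for $p\in T\cap S$. The other primes dividing $W$ exceed $J$, so we can arrange that $(b+h,W)=1$ for all $h\in H$. The averages in the definition
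$$ c(I)\coloneqq\lim_{N\to\infty}\int_m\E\prod_{i\in I}f_i(m+iy) $$
are bounded by (a), so the limits exist along a subsequence.

\emph{Proof of} (iii). If the product is nonzero, then the numbers $Wm+b+ui$, $i\in I$, are large primes. Let $f_h^S$ be the part of $f_h$ coming from primes in $S$. As $S$ has relative density zero and $W$ grows slowly, $\int_mf_h^S=o(1)$. The terms in which the prime indexed by $h\in I$ lies in $S$ contribute $O(\langle f_h^S,F\rangle)$, where $F(m)=\E\prod_{i\in I\setminus\{h\}}\nu_i(m+(i-h)y)$. By Cauchy--Schwarz and (a),
$$ \langle f_h^S,F\rangle^2\leq K\langle\nu_h,F^2\rangle\int_mf_h^S=o(1). $$
So if $c(I)>0$, we can take all the primes outside $S$. Then $x=(Wm+b)/(u_*u)$ translates $I/u_*$ into $\PS$ and obeys the local condition.

\emph{Proof of} (i). The case $|I|=1$ is the prime number theorem in progressions. Let $d\in H-H$ be nonzero. Apply Lemma \ref{dual} with $k=1$, $F=A_dg_h$ and $Q=A_d^*$, and then (b):
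$$ \|A_dg_h\|^4=\langle g_h,A_d^*A_dg_h\rangle^2\leq K^2\big(\lambda^2\|A_dg_h\|^2+\lambda^4\big)+o(1). $$
Here $K$ is absolute. Hence, for large $N$,
\begin{equation}\label{small}
\|A_dg_h\|\ll\lambda
\end{equation}
with an absolute implied constant. Lemma \ref{dual} now gives
$$ c(\{h,h'\})-1=\lim_{N\to\infty}\langle f_h,A_{h'-h}g_{h'}\rangle=O(\lambda). $$

\emph{Proof of} (ii). Let $|I|=k$. Sums over $h,h'$ will run over $H\setminus I$. Put $F_h(m)=\E\prod_{i\in I}f_i(m+(i-h)y)$, so that
\begin{equation}\label{incr}
c(I\cup\{h\})-c(I)=\langle g_h,F_h\rangle+o(1).
\end{equation}
By \eqref{flat}, the truncation $F_h^\flat=\min(F_h,K^k\one)$ satisfies $\|F_h-F_h^\flat\|=o(1)$. In particular $\|F_h\|\leq K^k+o(1)$. Let
$$ Q\coloneqq\prod_{d\in(H-H)\setminus\{0\}}(1-A_d^*A_d)^{J^4}. $$
Each $A_d$ is a Fourier multiplier whose symbol $\omega_d$ is bounded by $1$. So the symbol of $Q$ lies in $[0,1]$, that of $1-Q$ is at most $J^4\sum_d|\omega_d|$, and $A_dQ^2$ has operator norm at most $\sup_{x\geq0}xe^{-2J^4x^2}\leq J^{-2}$. By \eqref{small} and the choice of $\lambda$, we have $\|(1-Q)g_h\|\leq1/J$. Lemma \ref{dual} therefore gives
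\begin{equation}\label{split}
|\langle g_h,F_h\rangle|\leq K\|QF_h\|+K^k/J+o(1).
\end{equation}

It remains to bound $\Xi\coloneqq\sum_h\|QF_h\|^2$. The functions $G_h\coloneqq\one\cdot Q^2F_h^\flat$ are bounded independently of $N$, and $\|G_h-Q^2F_h\|=o(1)$. Thus
$$ \Xi=\sum_h\langle F_h,G_h\rangle+o(1)=\int_m\E\Big[\prod_{i\in I}f_i(m+iy)\sum_hG_h(m+hy)\Big]+o(1). $$
By Cauchy--Schwarz and (a),
$$ \Xi^2\leq K^{2k}\int_m\E\Big[\prod_{i\in I}\nu_i(m+iy)\Big(\sum_hG_h(m+hy)\Big)^2\Big]+o(1). $$
Expand the square. In each term, Lemma \ref{vn} with $n=1$ allows us to replace the $\nu_i$ by $\one$, one at a time; on the diagonal we treat $G_h^2$ as a single factor. Hence
\begin{align*}
\Xi^2&\leq K^{2k}\Big(\sum_h\|G_h\|^2+\sum_{h\neq h'}\langle G_h,A_{h'-h}G_{h'}\rangle\Big)+o(1)\\
&\leq K^{2k}\big(\Xi+J^2\cdot J^{-2}K^{2k}\big)+o(1).
\end{align*}
So $\Xi\leq2K^{2k}$ for large $N$. With \eqref{incr} and \eqref{split}, this proves (ii) with $C_k=6K^{2k+2}$.
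\end{proof}

\section{The random unit and the Selberg sieve}\label{sieve}

We now construct $W$ and $u$ and prove Proposition \ref{unit}(a). We take $\kappa<1/100$ small in terms of $\lambda$, and then $r$ large in terms of $\ell_0$, $\lambda$ and $\kappa$.

One cannot simply take $W$ to be the product of the small primes. Making $u$ constant modulo those primes may also make it constant modulo many others. We use the following lemma instead. The first estimate in its proof is a weak form of a result of Erd\H{o}s \cite{erdos-sum}.

\begin{lemma}[Choice of exponent]\label{exponent}
For any $\eta>0$ and any integer $t_0\geq3$, there is a multiple $t$ of $t_0$ such that $\sigma=s_0^t$ satisfies
$$ \sum_{p\neq s_0:\ 1<\operatorname{ord}_p(\sigma)\leq D}\frac1p\leq2\eta\log D\qquad\text{for all integers }D\geq2. $$
\end{lemma}

\begin{proof}
Let $\Psi(t)=\sum_{p\mid s_0^t-1}1/p$. We first show that $\Psi(t)=o(\log\log t)$ as $t\to\infty$, allowing constants to depend on $s_0$. Put $x=\log\log t$ and $z=e^{x^2}$. There are $O(d)$ primes modulo which $s_0$ has order $d$, and all are $1$ modulo $d$. The primes with $d\leq z$ number $O(z^2)$, so they contribute at most $2\log x+O(1)$. The others contribute
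$$ \ll\sum_{d\mid t,\ d>z}\frac{\log d}d\leq xz^{-1/x}\sum_{d\mid t}d^{-1+2/x}\ll e^{-x}x^{O(1)}. $$
Here we used $\sum_{p\mid t}p^{-1+2/x}\ll\log x$, which follows on splitting the sum at $p=\log t$.

We may therefore choose a multiple $t$ of $t_0$ that maximizes $\Psi(t)-\eta\log\log t$. The sum in the lemma is then at most
\[ \Psi(tD!)-\Psi(t)\leq\eta\log(1+\log D!)\leq2\eta\log D.\qedhere \]
\end{proof}

Let $W$ be the product of $s_0$ and the primes dividing $\sigma-1$. We choose $t_0$ so that $W$ is divisible by the primes in $T$, the primes up to $1/\eta$, and the primes dividing a nonzero element of $H-H$. We let $\eta\to0$ as slowly as we please as $N\to\infty$. In particular, we may assume that $\sigma$, $W$ and the numbers $s_i^{\phi(W)}$ are at most $\log L$.

Put $M=\lfloor\sqrt L\rfloor$. For $1\leq i\leq r$, let $\tau_i$ be the least power of $s_i^{\phi(W)}$ that divides none of the numbers $\sigma^j-1$ with $0<j<M$. Since $s_i\mid\sigma-1$, the power of $s_i$ dividing $\sigma^j-1$ is at most $\sigma^2j$, by lifting the exponent. So $\tau_i\leq M^{1+o(1)}$. Let
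$$ V=\Big\lfloor\frac{(1-\kappa/2)L}{\log M}\Big\rfloor,\qquad\Sigma=\{a\in\Z_{\geq0}^r:a_1+\dots+a_r\leq V\}. $$
Choose $j\in\{0,\dots,M-1\}$ and $a\in\Sigma$ independently and uniformly, and set
$$ u\coloneqq\sigma^j\tau^a,\qquad\text{where }\tau^a\coloneqq\tau_1^{a_1}\cdots\tau_r^{a_r}. $$
Then $u\equiv1\pmod{W/s}$ and $u\leq N^{1-\kappa/2+o(1)}$, as required. For $\Delta\neq0$ write
$$ \mathfrak s(\Delta)\coloneqq\prod_{p\mid\Delta,\ p\nmid W}\Big(1+\frac1p\Big). $$

\begin{lemma}[Few coincidences]\label{coinc}
Let $\Delta=du+z$, where $d\in H-H$ is nonzero and $z$ is an integer with $|z|\leq N$. Then $\mathbb P(\Delta=0)\leq L^{-r}$ for large $N$. For each fixed $C>0$ we have $\E1_{\Delta\neq0}\mathfrak s(\Delta)^C=1+o(1)$, uniformly in $z$.
\end{lemma}

\begin{proof}
The first claim holds because $u$ is uniform on $M|\Sigma|\geq L^r$ values. For the second, only the upper bound needs proof. A nonzero $\Delta$ has $O(L)$ prime factors, so those above $L^2$ contribute a factor $1+o(1)$. It therefore suffices to show, for fixed $C'$, that
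$$ \sum_{q>1}\mathbb P(q\mid\Delta)\prod_{p\mid q}\frac{C'}p=o(1), $$
where $q$ runs over the squarefree products of primes $p\leq L^2$ with $p\nmid W$. Conditioning on $a$ gives $\mathbb P(q\mid\Delta)\leq1/M+1/D(q)$, where $D(q)=\max_{p\mid q}\operatorname{ord}_p(\sigma)\geq2$. The terms $1/M$ contribute $(\log L)^{O(1)}/M=o(1)$. For the others, write $1/D(q)=\sum_{D\geq D(q)}1/(D(D+1))$. By Lemma \ref{exponent} they contribute at most
\[ \sum_{D\geq2}\frac{D^{2C'\eta}-1}{D(D+1)}=o(1).\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{unit}(a)]
The calculation follows \cite[Appendix D]{gt-linear}. Fix a smooth $w\colon\R\to\R$ supported in $[-1,1]$, with $w(0)\neq0$ and $\int_0^\infty w'(x)^2\,dx=1$. Put $R=N^{1/(4\ell)}$ and
$$ \nu_h^\sharp(m)=\frac{\phi(W)}W\log R\,\Big(\sum_{d\mid Wm+b+h}\mu(d)w\Big(\frac{\log d}{\log R}\Big)\Big)^2,\qquad\nu_h=\frac{1+\nu_h^\sharp}2\,\one. $$
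Then $f_h+\one\ll_\ell\nu_h\leq N^{o(1)}$. After expanding and discarding boundary terms, we must show that a product of $j\leq\ell$ factors $\nu_{h_i}^\sharp(m+z_i+v_i\cdot\mathbf y)$, with $z_i$ short, has mean $1+o(1)$ over $N<m\leq2N$ and $\mathbf y$.

Fix $\mathbf y$. Let $n_i(m)=W(m+z_i+v_i\cdot\mathbf y)+b+h_i$, and let $\Delta$ be the product of the differences $n_i-n_{i'}$ for $i<i'$, which do not depend on $m$. Write $w(x)=\int_\R\tilde w(\xi)e^{-(1+\mathrm i\xi)x}\,d\xi$ with $\tilde w$ rapidly decreasing. Expand the squares and count $m$ in residue classes, with total error $O(R^{2\ell}L^\ell/N)$. The mean over $m$ becomes
$$ \Big(\frac{\phi(W)}W\log R\Big)^j\int_{\R^{2j}}\prod_{p\nmid W}E_p\prod_{i=1}^j\tilde w(\xi_i)\tilde w(\xi_i')\,d\xi_i\,d\xi_i'+o(1). $$
Here $\alpha_i=(1+\mathrm i\xi_i)/\log R$, $\alpha_i'=(1+\mathrm i\xi_i')/\log R$, and
$$ E_p=\frac1p\sum_{m\bmod p}\ \prod_{i:\,p\mid n_i(m)}(1-p^{-\alpha_i})(1-p^{-\alpha_i'}). $$
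We always have $E_p=1+O_\ell(p^{-1-1/\log R})$. So the mean is at most $L^{O_\ell(1)}$, and we may restrict the integral to $|\xi_i|,|\xi_i'|\leq\sqrt L$ at a cost of $o(1)$. If $p\nmid\Delta$, the $n_i$ have distinct roots modulo $p$. Hence
$$ E_p=\Big(1+O_\ell\Big(\frac1{p^2}+\frac{1_{p\mid\Delta}}p\Big)\Big)\prod_{i=1}^j\frac{(1-p^{-1-\alpha_i})(1-p^{-1-\alpha_i'})}{1-p^{-1-\alpha_i-\alpha_i'}}. $$
In the restricted range, the pole of $\zeta$ gives $\prod_{p\nmid W}(1-p^{-1-\alpha})=(1+o(1))\alpha W/\phi(W)$. Moreover,
$$ \iint\frac{(1+\mathrm i\xi)(1+\mathrm i\xi')}{2+\mathrm i\xi+\mathrm i\xi'}\tilde w(\xi)\tilde w(\xi')\,d\xi\,d\xi'=\int_0^\infty w'(x)^2\,dx=1, $$
and this integral converges absolutely. For $\Delta\neq0$, the mean over $m$ is therefore $1+O_\ell(\mathfrak s(\Delta)^C-1)+o(1)$ for some $C=C(\ell)$.

Finally we average over $\mathbf y$. Since the $v_i$ are distinct, each difference $n_i-n_{i'}$ has the form in Lemma \ref{coinc} once all but a suitable one of the copies of $u$ are fixed. So the event $\Delta=0$ contributes $L^{O_\ell(1)-r}=o(1)$. By H\"older's inequality and the same lemma, $\E1_{\Delta\neq0}(\mathfrak s(\Delta)^C-1)=o(1)$.
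\end{proof}

\section{The circle method}\label{circle}

It remains to prove Proposition \ref{unit}(b). The key point is the following lemma.

\begin{lemma}[Large values]\label{large}
For large $N$, the set of $\alpha\in[0,1]$ with $|\E e(\alpha u)|\geq\lambda$ has measure at most $N^{\kappa-1}$.
\end{lemma}

\begin{proof}
Put $\Theta(\alpha)=M^{-1}\sum_{0\leq j<M}e(\sigma^j\alpha)$ and $\rho=\lambda^2/2$. The \emph{prefixes} of $a\in\Sigma$ are the tuples $(a_1,\dots,a_i)$ for $1\leq i\leq r$. For a prefix $\pi$, let $\psi_\pi(\alpha)$ be the mean of $|\Theta(\tau^{a'}\alpha)|^2$ over the $a'\in\Sigma$ with that prefix. For $a\in\Sigma$ define
$$ Z_a(\alpha)\coloneqq\prod_{i=1}^r\ \prod_{0\leq x<a_i}\big(1+M\psi_{(a_1,\dots,a_{i-1},x)}(\alpha)\big). $$

We claim that
\begin{equation}\label{riesz}
\int_0^1Z_a(\alpha)\,d\alpha=2^{a_1+\dots+a_r}\leq2^V.
\end{equation}
Indeed, $Z_a$ is an average of products, over the positions $(i,x)$, of factors
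$$ 2+\frac1M\sum_{j\neq j'}e\big((\sigma^j-\sigma^{j'})\tau^{a'}\alpha\big), $$
where $a'$ has prefix $(a_1,\dots,a_{i-1},x)$. Multiply out such a product, and consider a term that takes an exponential from at least one position. Let $(i,x)$ be the lexicographically first such position. By the definition of $\tau_i$, its frequency is not divisible by $\tau_i^{x+1}$. At every later position $a_i'\geq x+1$, so the frequency there is divisible by $\tau_i^{x+1}$. The total frequency is thus nonzero, which proves \eqref{riesz}.

Now suppose that $|\E e(\alpha u)|\geq\lambda$. By Cauchy--Schwarz, the mean of $|\Theta(\tau^a\alpha)|^2$ over $\Sigma$ is at least $2\rho$. Let $\Omega$ be the set of $a\in\Sigma$ all of whose prefixes satisfy $\psi_\pi(\alpha)\geq\rho$. Classifying the other $a$ by their first failing prefix shows that they contribute at most $\rho$ to the mean. Hence $|\Omega|\geq\rho|\Sigma|$.

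For $a\in\Omega$, let $a_i^*$ be the number of $x<a_i$ for which $(a_1,\dots,a_{i-1},x)$ is a prefix of an element of $\Omega$. If two elements of $\Omega$ first differ in coordinate $i$, then their images under $a\mapsto a^*$ also differ there. So this map is injective. Choose $a\in\Omega$ to maximize $k=a_1^*+\dots+a_r^*$. Then
$$ \binom{k+r}r\geq|\Omega|\geq\rho\binom{V+r}r,\qquad\text{so}\qquad k\geq\rho^{1/r}V-r. $$
At least $k$ factors of $Z_a(\alpha)$ exceed $\rho M$, and the others are at least $1$. By \eqref{riesz} and Markov's inequality, the set of such $\alpha$ has measure at most
$$ |\Sigma|\,2^V(\rho M)^{r-\rho^{1/r}V}=N^{-(1-\kappa/2)\rho^{1/r}+o(1)}, $$
since $V=o(L)$. The lemma follows once $r$ is so large that $\rho^{1/r}\geq1-\kappa/3$.
\end{proof}

Fix $h$ and $d$. Write $f=f_h$, $g=g_h$, $b'=b+h$ and $\omega(\alpha)=\E e(\alpha dy)$. Let $\mathfrak M\subset\R/\Z$ be the disjoint union of the arcs
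$$ \{a/q+\beta:|\beta|\leq N^{3\kappa-1}\},\qquad q\leq N^{3\kappa},\quad(a,q)=1. $$
By Parseval's identity,
\begin{equation}\label{three}
\|A_d^*A_dg\|^2\leq\lambda^2\|A_dg\|^2+\frac1N\int_{\{|\omega|\geq\lambda\}\setminus\mathfrak M}|\hat g|^2+\frac1N\int_{\mathfrak M}|\hat g|^2|\omega|^2.
\end{equation}

\emph{Minor arcs.} Vinogradov's estimate \cite[Chapter 25]{davenport} states that
$$ \sum_{n\leq X}\theta(n)e(n\alpha')\ll(Xq^{-1/2}+X^{4/5}+X^{1/2}q^{1/2})\log^4X $$
when $|\alpha'-a/q|\leq q^{-2}$ and $(a,q)=1$. Detecting the class $b'$ modulo $W$ expresses $\hat f(\alpha)$ through such sums with $\alpha'=(\alpha+j)/W$, $0\leq j<W$. Apply Dirichlet's theorem to $\alpha'$ with $q\leq N^{1-5\kappa/2}$. If $q\leq N^{5\kappa/2}$, then $\alpha\in\mathfrak M$. So outside $\mathfrak M$ we have $\hat f\ll N^{1-\kappa}$. The same bound holds for $\hat\one$, and hence for $\hat g$.

Since $|\omega(\alpha)|=|\E e(\alpha du/W)|$, periodicity and Lemma \ref{large} show that $\{|\omega|\geq\lambda\}$ has measure at most $N^{\kappa-1}$. The second term on the right of \eqref{three} is therefore $O(N^{-\kappa})$.

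\emph{Major arcs.} We use Gallagher's theorem \cite{gallagher}, in the form of \cite[Lemmas 4.1 and 4.3]{mv}. Let $\chi$ run over the primitive characters of conductor at most $P$, and put
$$ \delta_\chi\coloneqq\max_{I}\frac1{|I|+X/P}\Big|\sum_{n\in I}\big(\chi(n)\theta(n)-1_{\chi=1}\big)\Big|, $$
where $I$ runs over subintervals of $[1,X]$. There are absolute constants $c_1,c_2,c_3>0$ with the following properties. The functions $L(\cdot,\chi)$ have between them at most one real zero $\beta_0\geq1-c_1/\log P$. If $\exp(\sqrt{\log X})\leq P\leq X^{c_2}$, then
$$ \sum_\chi\delta_\chi\ll\exp(-c_3\log X/\log P), $$
provided that $n^{\beta_0-1}$ is added to the summand for the character, if any, to which $\beta_0$ belongs.

If $\beta_0$ exists, we can increase $P$ until $\beta_0=1-c_1/\log P$. So there are arbitrarily large $P$ for which $\beta_0$ either does not exist or has this value. We take $N=\lceil P^{1/(4\kappa)}\rceil$ for these $P$; this is the sequence in Proposition \ref{unit}. Put $X=3WN$. The added term changes $\delta_\chi$ by $O(X^{(\beta_0-1)/2}+PX^{-1/2})$. Thus, without that term,
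\begin{equation}\label{gall}
\sum_\chi\delta_\chi\ll e^{-c_4/\kappa}+o(1),
\end{equation}
where $c_4>0$ and the implied constant are absolute.

We must take care to lose no factor depending on $W$. If the conductor of $\chi$ divides $qW$, put
$$ \gamma_\chi(a/q)\coloneqq\frac{\phi(W)}{\phi(qW)}\sum_{\substack{x\bmod q\\(Wx+b',q)=1}}\overline\chi(Wx+b')e(ax/q). $$
Otherwise put $\gamma_\chi(a/q)=0$. Also let
$$ D_\chi(\beta)\coloneqq\frac1W\sum_{WN<n-b'\leq2WN}\big(\chi(n)\theta(n)-1_{\chi=1}\big)e\big(\beta(n-b')/W\big). $$
Splitting $m$ into classes modulo $q$ and using characters modulo $qW\leq P$, we find on $\mathfrak M$ that
\begin{equation}\label{expand}
\hat g(a/q+\beta)=1_{q>1}\gamma_1(a/q)\hat\one(\beta)+\sum_\chi\gamma_\chi(a/q)D_\chi(\beta)+O(q).
\end{equation}
Gallagher's lemma \cite[Lemma 4.2]{mv} states that
$$ \int_{|\beta|\leq1/(2Y)}\Big|\sum_na_ne(n\beta)\Big|^2d\beta\ll Y^{-2}\int_\R\Big|\sum_{x<n\leq x+Y}a_n\Big|^2dx. $$
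Rescaling $\beta$ by $W$ and taking $Y=WN^{1-3\kappa}/2\geq X/P$ gives
\begin{equation}\label{dchi}
\frac1N\int_{|\beta|\leq N^{3\kappa-1}}|D_\chi(\beta)|^2\,d\beta\ll\delta_\chi^2.
\end{equation}

Next, for $\Delta\in\Z$ we bound
$$ \Gamma_\chi(\Delta)\coloneqq\sum_{q\leq N}\Big|\sum_{\substack{a\bmod q\\(a,q)=1}}|\gamma_\chi(a/q)|^2e(a\Delta/q)\Big|. $$
By the Chinese remainder theorem, this is at most a product of local factors over $p\leq N$. Write $\chi=\prod_p\chi_p$, and let $c_q(\Delta)$ be the Ramanujan sum. There are three cases.
\begin{itemize}
\item If $p\mid W$, the local values of $\gamma_\chi$ are Fourier coefficients of the unimodular function $x\mapsto\overline{\chi_p}(Wx+b')$ on the $p$-adic integers. By Parseval's identity, the factor is at most $1$.
\item If $p\nmid W$ and $\chi_p$ is trivial, the factor is $1+|c_p(\Delta)|/(p-1)^2$.
\item If $p\nmid W$ and $\chi_p$ has conductor $p^j>1$, the local Gauss sum vanishes unless $p^j\,\|\,q$. The factor is $p^j|c_{p^j}(\Delta)|/\phi(p^j)^2$.
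\end{itemize}
In the last two cases the factor is at most $p/(p-1)$ if $p\mid\Delta$, and at most $1+(p-1)^{-2}$ otherwise. Hence $\Gamma_\chi(0)\ll L$, and $\Gamma_\chi(\Delta)\leq(1+o(1))\mathfrak s(\Delta)^2$ for $\Delta\neq0$.

Now $|\omega(\alpha)|^2=\E e(\alpha\Delta)$, where $\Delta=d(u-u')/W$ and $u'$ is an independent copy of $u$. By Lemma \ref{coinc}, $\E\Gamma_\chi(\Delta)\leq1+o(1)$ uniformly in $\chi$. Write $\|G\|_*^2=N^{-1}\int_{\mathfrak M}|G|^2|\omega|^2$. Summing over $a$ first and using \eqref{dchi}, we obtain
$$ \|\gamma_\chi D_\chi\|_*^2\ll\delta_\chi^2\,\E\Gamma_\chi(\Delta)\ll\delta_\chi^2. $$
The term $q=1$ of $\Gamma_1(\Delta)$ equals $1$, so in the same way
$$ \|1_{q>1}\gamma_1\hat\one(\beta)\|_*^2\leq\E\Gamma_1(\Delta)-1=o(1). $$
The error term in \eqref{expand} has norm $O(N^{3\kappa-1/2})$. By the triangle inequality and \eqref{gall}, $\|\hat g\|_*\ll e^{-c_4/\kappa}+o(1)$ with an absolute implied constant. For $\kappa$ small in terms of $\lambda$, the last term of \eqref{three} is thus at most $\lambda^4+o(1)$. This completes the proof of Proposition \ref{unit}, and with it the proofs of Theorems \ref{main1} and \ref{main2}.

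\section{Consequences for the ordinary primes}\label{ordinary}

To prove Theorem \ref{main3}, we find a sumset in which one summand consists of integers. Corollary \ref{trans} supplies the fractions, and the theorem of Tao and Ziegler supplies the integers. We need their theorem for general linear forms.

\begin{lemma}[Tao--Ziegler]\label{forms}
Let $u_ja+n_j$, $j\geq1$, be pairwise non-proportional linear forms in $a$, with $u_j,n_j\in\N$. Suppose that for each prime $p$ there is an integer $a$ at which none of them is divisible by $p$. Call a finite nonempty set of indices \emph{good} if the corresponding forms are simultaneously prime for infinitely many $a\in\N$. Then there is an infinite set of indices all of whose finite nonempty subsets are good.
\end{lemma}

\begin{proof}
When every $u_j=1$, this is proved in \cite[Sections 3 and 4]{tz}; see also \cite[Proposition 5.1]{tz}. The forms enter that proof only through the three sieve estimates of \cite[Proposition 4.1]{tz}, applied to a fixed finite subfamily. These estimates are unchanged for general forms, for the following reason.

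For large $N$, the modulus $W$ used there is divisible by every prime dividing some $u_j$ or some $u_in_j-u_jn_i$ with $i\neq j$. So for $(d,W)=1$, the condition $d\mid u_ja+n_j$ defines one class modulo $d$, and moduli attached to different forms must be coprime. As $a$ runs over a class modulo $Wq$ in $(N,2N]$, the form $u_ja+n_j$ runs over a class modulo $u_jWq$ in an interval of length $u_jN$. Since $\phi(u_jWq)=u_j\phi(Wq)$, the Bombieri--Vinogradov theorem gives the same main terms as for $u_j=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We construct distinct positive fractions $b_j=n_j/u_j\in\Z[1/S]$ in lowest terms. For each good set $I$ of indices we also construct a finite set $G_I\subset\N$. The sets $G_I$ will be disjoint, with sizes $J_1,J_2,\dots$ in order of creation. Put $K_0=0$ and $K_j=j+2+\sum_{i<2^j}J_i$ for $j\geq1$. After stage $j$ we will have classes $\xi_p$, for the primes $p\leq K_j$ outside $S$, with $\xi_p+a\not\equiv0\pmod p$ for every $a$ in every $G_I$ created so far.

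At stage $j$, first choose such classes for $K_{j-1}<p\leq K_j$. This is possible because the existing sets have at most $K_{j-1}$ elements in all. Their union is admissible for the same reason. By Corollary \ref{trans}, there is a new $b_j$, obeying the resulting local condition at all $p\leq K_j$, and an element $a_{I,j}$ of each existing $G_I$, such that $a_{I,j}+b_j\in\PS$. Thus $u_ja_{I,j}+n_j$ is prime. (For $j=1$ we simply choose $b_1$ by the Chinese remainder theorem.)

Next, for each good $I$ with largest element $j$, let $G_I$ consist of the required number of new integers $a$ for which all $u_ia+n_i$, $i\in I$, are primes exceeding $K_j$. Taking $i=j$ shows that $\xi_p+a\not\equiv0\pmod p$ for the primes $p\leq K_j$ outside $S$. This completes stage $j$.

Modulo a prime $p$, the forms with $K_j\geq p$ have no root if $p\in S$, and the common root $-\xi_p$ otherwise. There are at most $p-2$ other forms, each with at most one root. So Lemma \ref{forms} applies to any subsequence of the forms. By a diagonal argument, pass to a subsequence along which $a_{I,j}$ is eventually equal to a constant $a_I$, for every good $I$. By Lemma \ref{forms}, pass to a further subsequence all of whose finite nonempty subsets are good.

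Choose $j_1<j_2<\cdots$ in this subsequence, and write $I_i=\{j_1,\dots,j_i\}$ and $a_i=a_{I_i}$. We take $j_{i+1}$ so large that $a_{I_i,j}=a_i$ for all $j\geq j_{i+1}$ in the subsequence. Then $u_{j_l}a_i+n_{j_l}$ is prime for $l>i$ by this choice. It is also prime for $l\leq i$, because $a_i\in G_{I_i}$. The $a_i$ are distinct since the $G_I$ are disjoint. Finally, $u_j$ is divisible by every prime of $S$ up to $K_j$, so $u_j\to\infty$ and we may assume that the $u_{j_l}$ increase.
\end{proof}

\begin{remark}
The number $r_0(J)$ of primes that we invert grows with $J$, and an infinite sumset involves tuples of every length. Our argument therefore does not give Theorem \ref{main1} for any finite $S$. We also do not obtain sums of three infinite sets, which Granville \cite{granville} derives from the prime tuples conjecture.
\end{remark}

\begin{thebibliography}{99}

\bibitem{cfz} D. Conlon, J. Fox, Y. Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

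\bibitem{davenport} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{erdos-box} P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{erdos-sum} P. Erd\H{o}s, \emph{On the sum $\sum_{d\mid2^n-1}d^{-1}$}, Israel J. Math. \textbf{9} (1971), 43--48.

\bibitem{gallagher} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{gallagher2} P. X. Gallagher, \emph{Primes and powers of $2$}, Invent. Math. \textbf{29} (1975), 125--142.

\bibitem{gpy} D. A. Goldston, J. Pintz, C. Y. Y{\i}ld{\i}r{\i}m, \emph{Primes in tuples II}, Acta Math. \textbf{204} (2010), 1--47.

\bibitem{granville} A. Granville, \emph{A note on sums of primes}, Canad. Math. Bull. \textbf{33} (1990), 452--454.

\bibitem{gt-linear} B. Green, T. Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

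\bibitem{gtz} B. Green, T. Tao, T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. \textbf{176} (2012), 1231--1372.

\bibitem{hbp} D. R. Heath-Brown, J.-C. Puchta, \emph{Integers represented as a sum of primes and powers of two}, Asian J. Math. \textbf{6} (2002), 535--565.

\bibitem{host} B. Host, \emph{Nombres normaux, entropie, translations}, Israel J. Math. \textbf{91} (1995), 419--428.

\bibitem{kmrr} B. Kra, J. Moreira, F. K. Richter, D. Robertson, \emph{A proof of Erd\H{o}s's $B+B+t$ conjecture}, Commun. Amer. Math. Soc. \textbf{4} (2024), 480--494.

\bibitem{survey} B. Kra, J. Moreira, F. K. Richter, D. Robertson, \emph{Problems on infinite sumset configurations in the integers and beyond}, arXiv:2311.06197.

\bibitem{lisu} S. Li, Y. Su, \emph{Solutions to several problems on infinite sumset configurations}, arXiv:2610.39637.

\bibitem{maynard} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. \textbf{181} (2015), 383--413.

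\bibitem{mv} H. L. Montgomery, R. C. Vaughan, \emph{The exceptional set in Goldbach's problem}, Acta Arith. \textbf{27} (1975), 353--370.

\bibitem{ss} W. Sawin, M. Shusterman, \emph{On the Chowla and twin primes conjectures over $\mathbb F_q[T]$}, Ann. of Math. \textbf{196} (2022), 457--506.

\bibitem{shao} X. Shao, \emph{Narrower arithmetic progressions in the primes}, arXiv:2611.23488.

\bibitem{narrow} T. Tao, T. Ziegler, \emph{Narrow progressions in the primes}, arXiv:1409.1327.

\bibitem{tz} T. Tao, T. Ziegler, \emph{Infinite partial sumsets in the primes}, J. Anal. Math. \textbf{151} (2023), 375--389.

\end{thebibliography}

\end{document}
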